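\documentclass[onecolumn,fleqn,nobibnotes]{revtex4}
\usepackage{amsmath}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zm}{z_{\min}}
\newcommand{\aem}{\alpha_{\mathrm{em}}}

\begin{document}

\title{High energy electroweak DVCS at next-to-leading order:\\
the axial current and the Odderon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the high energy process $Z^*p\rightarrow\gamma p$ at next-to-leading order in the color dipole formalism with massless quarks. The result covers all boson helicities, arbitrary $t/Q^2$ and any number of rescatterings on a proton or a nucleus. Its main new ingredient is the one-loop impact factor of the axial current, which couples to the Odderon. For three-gluon exchange we obtain this correction in closed form. It acts on conformal spin one only, and it vanishes for the partial wave that dominates at asymptotic energies. As a check, we recover the non-renormalization of the anomalous triangle. We also give the neutrino and antineutrino cross sections, whose difference is a Pomeron--Odderon interference.
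\end{abstract}

\maketitle

\section{Introduction}

When deeply virtual Compton scattering (DVCS) is induced by a neutrino through the neutral current, the virtual photon is replaced by a $Z^0$. This changes the flavor weights of the vector current and adds an axial current. Both effects have been studied at leading twist with generalized parton distributions \cite{Amore,Coriano,PMR}.

At high energies gluon exchange dominates, and the color dipole formalism \cite{dipole} applies. Machado \cite{Machado} used it to estimate the cross section for $Z^*p\rightarrow\gamma p$ at leading order (LO), keeping the helicity conserving amplitude and a $C$-even dipole cross section. Motyka and Watt \cite{MW} treated the related process $\gamma p\rightarrow Z^0p$ in the same approximation. Only the vector coupling survives there. The axial current needs a $C$-odd exchange, the Odderon \cite{BLV,KSW,HIIM}, in order to turn into a photon. Ewerz and Nachtmann \cite{EN} analyzed the divergence of this amplitude in their study of pion photoproduction.

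Much more is known for two vector currents. The LO helicity flip amplitudes were found in Ref.~\cite{HXY}. Balitsky and Chirilli \cite{BC} computed the photon impact factor at next-to-leading order (NLO) and projected it on conformal spins 0 and 2. The NLO photon wave functions were derived in Refs.~\cite{Beuf1,Beuf2,HLP}. To our knowledge, the NLO impact factor of the axial current has not been obtained. It is also absent from the two-loop collinear coefficient functions \cite{BJS}, since three-gluon exchange with a target quark starts at order $\alpha_s^3$.

Here we carry the calculation of Ref.~\cite{Machado} to NLO and include the axial current. There are two main results. Equations (\ref{eq:N}) and (\ref{eq:amps}) give the amplitudes as finite integrals for an arbitrary target. Equation (\ref{eq:H}) gives the NLO axial--photon--Odderon vertex in closed form. The vector terms come out of the same calculation, and we display them because the cross section needs them. Our variables are suggested by the spacelike--timelike correspondence \cite{HM,Hatta,Mueller} and by the hyperbolic impact parameter space of Ref.~\cite{CCP}. We do not assume that correspondence, but start from the wave functions of Ref.~\cite{Beuf2}.

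Section II derives the NLO amplitude for fixed quark chirality. Section III applies it to the weak neutral current, evaluates the Odderon vertex, and discusses neutrino cross sections and nuclear targets. Section IV contains the summary.

\section{High energy DVCS and the color dipole approach at next-to-leading order}

We take massless quarks and work in the eikonal approximation. The incoming boson has virtuality $Q^2$ and helicity $\lambda=+,0,-$. The real photon has helicity $\lambda'=\pm$ and transverse momentum $\vec\Delta$, with $t=-\Delta^2$ and $\dif\sigma/\dif t=|\mathcal A|^2/16\pi$. Transverse polarizations are $\vec\varepsilon_\pm=(1,\pm\ii)/\sqrt2$.

The quark, antiquark and gluon are labelled $0,1,2$. They have momentum fractions $z_i$, with $\bar z_i=1-z_i$, and transverse positions $x_i$, which we write as complex numbers. For each Fock state we define
\begin{equation}
b=\sum_i z_ix_i,\qquad X^2=\sum_i z_i|x_i-b|^2,\qquad u_i=\frac{x_i-b}{X},
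\end{equation}
and $x_{ij}=x_i-x_j$, $u_{ij}=u_i-u_j$. It follows that
\begin{equation}
\sum_i z_iu_i=0,\qquad \sum_i z_i|u_i|^2=1.
\label{eq:constr}
\end{equation}
The target enters through Wilson lines, $S_{ij}=\mathrm{tr}\,U(x_i)U^\dagger(x_j)/N_c$. The $q\bar q$ and $q\bar qg$ states scatter with amplitudes
\begin{equation}
N_{01}=1-S_{01},\qquad
N_{012}=N_{01}+\frac{N_c}{2C_F}\,(S_{01}-S_{02}S_{21}).
\label{eq:color}
\end{equation}
Gluons with $z_2<\zm$ belong to the Wilson lines, and powers of $\zm$ are neglected. The target matrix element is taken at the end, after any real or imaginary part.

\medskip\noindent\textit{The $q\bar q$ state.}
Let the quark helicity be $h/2$, and take $h=+$ first. Eqs.~(20) and (21) of Ref.~\cite{Beuf2} read
\begin{equation}
\psi_\lambda=-\frac{\mathcal C}{\pi}\,\eta_\lambda\,QK_{|\lambda|}(QX)\,\phi_\lambda,
\qquad
\phi=z_0z_1\,(-u_1,\,1,\,-u_0^*)=\frac{z_0\,m(u_0)}{u_{01}^*}.
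\label{eq:psi2}
\end{equation}
Here $\mathcal C=2q^+\sqrt{z_0z_1}\,ee_f$, $\eta_\pm=\ii/\sqrt2$ and $\eta_0=1$. Components are ordered as $\lambda=+,0,-$, and
\begin{equation}
m(u)=(1,\,u^*,\,-u^{*2}),\qquad \tilde m(u)=(-u^2,\,u,\,1).
\end{equation}
For the real photon, $QK_1(QX)$ becomes $1/X$. To obtain $h=-$, one conjugates $\phi$ and reverses all boson helicities, which interchanges $m$ and $\tilde m$.

\medskip\noindent\textit{The $q\bar qg$ state.}
Let the gluon have helicity $\sigma$. Define $M_1=z_1\bar z_1$, $M_2=z_0z_2/\bar z_1$, $\vec P=-\vec k_1$ and $\vec K=(z_0\vec k_2-z_2\vec k_0)/\bar z_1$. Emission from the quark, including the instantaneous term, is given by Eq.~(36) of Ref.~\cite{Beuf2} and its longitudinal analogue. For $h=+$, with the color matrix omitted, it is
\begin{equation}
\Psi=g\,\mathcal C\left[\frac{4\,d_\sigma v_\lambda\,\vec\varepsilon_\sigma^*\!\cdot\!\vec K}{M_1M_2D_2D_3}
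-\frac{2\,\delta_{\sigma-}\delta_{\lambda-}}{\bar z_1D_3}\right],
\qquad D_2=Q^2+\frac{P^2}{M_1},\quad D_3=D_2+\frac{K^2}{M_2},
\end{equation}
with $d_+=1$, $d_-=z_0/\bar z_1$ and $v=(\bar z_1\,\vec\varepsilon_+\!\cdot\!\vec P,\;M_1Q,\;-z_1\,\vec\varepsilon_-\!\cdot\!\vec P)$.

The momenta $\vec K$ and $\vec P$ are conjugate to $x_{20}$ and $r=-Xu_1/\bar z_1$, and $X^2=M_1|r|^2+M_2|x_{20}|^2$. The Fourier transforms are
\begin{equation}
\frac{\vec K}{D_2D_3}\rightarrow\frac{\ii M_1M_2}{4\pi^2}\,\frac{\vec x_{20}}{|x_{20}|^2}\,K_0(QX),\qquad
\frac1{D_3}\rightarrow\frac{M_1M_2}{4\pi^2}\,\frac{QK_1(QX)}{X},
\end{equation}
together with $\vec P\rightarrow-\ii\nabla_r$. The result has the form (\ref{eq:psi2}), with $\phi$ replaced by $-\ii g\,\phi^\sigma/(\sqrt2\,\pi X)$. The contributions of quark emission are
\begin{equation}
\phi^+_q=\frac{z_1}{u_{20}}\,(-\bar z_1u_1,\;\bar z_1,\;z_1u_1^*),\qquad
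\phi^-_q=\frac{z_0z_1}{u_{20}^*}\,(-u_1,\;1,\;-u_0^*).
\end{equation}
Emission from the antiquark adds $-(\phi^{-\sigma}_{q,-\lambda})^*$ with $0\leftrightarrow1$. Equation (\ref{eq:constr}) implies
\[
\bar z_1u_{21}-z_0u_{20}=-u_1,\qquad z_1u_1^*u_{21}+z_0u_0^*u_{20}=-1.
\]
Each sum therefore collapses to a single term:
\begin{equation}
\phi^+=-\frac{z_1\,\tilde m(u_1)}{u_{20}u_{21}},\qquad
\phi^-=\frac{z_0\,m(u_0)}{u_{20}^*u_{21}^*}.
\label{eq:psi3}
\end{equation}

\medskip\noindent\textit{Decay variables.}
We assign to each parton an auxiliary energy and a unit three-vector,
\begin{equation}
E_i=z_i(1+|u_i|^2),\qquad
\vec n_i=\frac{(2\,\mathrm{Re}\,u_i,\;2\,\mathrm{Im}\,u_i,\;1-|u_i|^2)}{1+|u_i|^2}.
\end{equation}
Conversely, $\vec x_i=\vec b+X\vec n_{i\perp}/(1+n_{i3})$ and $z_i=E_i(1+n_{i3})/2$. By Eq.~(\ref{eq:constr}), the null vectors $p_i=\frac12E_i(1,\vec n_i)$ add up to $p=(1,\vec 0)$, as in the decay of a particle at rest. Their invariants are $s_{ij}=2p_i\cdot p_j=z_iz_j|u_{ij}|^2$. For two partons, $E_i=1$ and $\vec n_1=-\vec n_0$. For three partons, $s_{ij}=1-E_k$.

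The helicity dependence is carried by the matrix $T_{\lambda\lambda'}(\vec n)=m_\lambda m^*_{\lambda'}/(1+|u|^2)^2$. For $\lambda=\pm$,
\begin{equation}
T_{\lambda\lambda}=\frac{(1+\lambda n_3)^2}{4},\qquad
T_{0\lambda}=\frac{(\vec\varepsilon^*_\lambda\!\cdot\!\vec n)(n_3+\lambda)}{2\sqrt2},\qquad
T_{-\lambda,\lambda}=-\frac{(\vec\varepsilon^*_\lambda\!\cdot\!\vec n)^2}{2}.
\label{eq:T}
\end{equation}
Replacing $m$ by $\tilde m$ gives $T(-\vec n)$.

The amplitude is the overlap of the two wave functions with $2\ii N\mathrm{e}^{-\ii\vec\Delta\cdot\vec b}$. Once the spinor factors $2q^+\sqrt{z_0z_1}$ are absorbed, the $q\bar q$ measure is $N_c\,\dif z\,\dif^2x_0\dif^2x_1/4\pi$. We have $\phi\phi^\dagger=z_0z_1T(\vec n_0)$ and $z_0z_1\,\dif z\,\dif^2x_{01}=2\pi X\dif X\,\dif\Omega/4\pi$. One flavor and one chirality thus contribute
\begin{equation}
\mathcal A^h_{\lambda\lambda'}=\frac{4\ii N_c\aem e_f^2}{\pi}\,\eta_\lambda\eta^*_{\lambda'}
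\int\!\dif^2b\;\mathrm{e}^{-\ii\vec\Delta\cdot\vec b}\!\int_0^\infty\!\dif X\,QK_{|\lambda|}(QX)\,\rho^h_{\lambda\lambda'}.
\label{eq:master}
\end{equation}
At LO, $\rho^h=\langle T(h\vec n)N(\vec n,-\vec n)\rangle$. Angular brackets denote the average over orientations at fixed $b$ and $X$, and $N(\vec n_0,\vec n_1)\equiv N_{01}$. For $\lambda=\lambda'$ the sum over $h$ gives the factor $(1+n_3^2)/2=z^2+\bar z^2$ of electromagnetic DVCS, with the phase of Ref.~\cite{HXY}.

A gluon adds $C_F\,\dif z_2\,\dif^2x_2/(4\pi z_2)$ to the measure. The element $z_0z_1z_2\,\dif^2r\,\dif^2x_{20}$ equals $X^3\dif X$ times the volume element of a unit three-sphere, whose total volume is $2\pi^2$. This sphere and the $z_i$ parametrize three-body phase space in light-cone variables, with transverse momenta $z_iu_i$. The same phase space is $\dif E_0\dif E_1$ times an orientation average. Using Eq.~(\ref{eq:psi3}), we find
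\begin{equation}
\rho^h_{\rm real}=\frac{\alpha_sC_F}{2\pi}\int\frac{\dif E_0\,\dif E_1}{s_{02}s_{12}}
\Big\langle\theta(z_2-\zm)\big[E_0^2\,T(h\vec n_0)+E_1^2\,T(-h\vec n_1)\big]N_{012}\Big\rangle,
\label{eq:real}
\end{equation}
where $E_0,E_1<1<E_0+E_1$.

\medskip\noindent\textit{Cancellation of divergences.}
In $D=4-2\epsilon$ dimensions, the one-loop $q\bar q$ wave function is the tree-level one times a factor that does not depend on $Q$ or on the polarization [Eqs.~(18) and (19) of Ref.~\cite{Beuf2}]. Consider a dipole of size $r$ and quark fraction $z$. In units of $\alpha_sC_F/2\pi$, the two wave functions together give the correction
\begin{equation}
(3-2Y_0-2Y_1)\,L_\epsilon+(Y_0-Y_1)^2-\frac{\pi^2}{3}+6,
\label{eq:virt}
\end{equation}
where $Y_0=\ln(z/\zm)$, $Y_1=\ln(\bar z/\zm)$ and $L_\epsilon=1/\epsilon+\gamma_E+\ln(\pi\mu^2|r|^2)$.

We treat the regions $s_{02}<\delta$ and $s_{12}<\delta$ of the real term in $D$ dimensions, with $\delta\rightarrow0$. There $N_{012}$ reduces to the amplitude of the parent dipole, and the emission factorizes. With $z_2=\zeta z$, the first region is $|x_{20}|^2<\delta\,\bar z|r|^2/[z\zeta(1-\zeta)]$. It gives
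\begin{align}
&\int_{\zm/z}^1\!\dif\zeta\,\frac{1+(1-\zeta)^2-\epsilon\zeta^2}{\zeta}
\left[L_\epsilon+\ln\frac{\delta\,\bar z}{z\,\zeta(1-\zeta)}\right]\nonumber\\
&\qquad=\Big(2Y_0-\frac32\Big)(L_\epsilon+\ln\delta+Y_1-Y_0)+Y_0^2+\frac{\pi^2}{3}-\frac72 .
\end{align}
The second region follows from $Y_0\leftrightarrow Y_1$. Adding both to Eq.~(\ref{eq:virt}), we get
\begin{equation}
\Big[-2\ln^2\delta-3\ln\delta+\frac{\pi^2}{3}-1\Big]+2(Y_0+\ln\delta)(Y_1+\ln\delta).
\label{eq:sum}
\end{equation}
All three terms are scalars multiplying the same Born spin structure. The poles therefore cancel before the chirality is projected out. This corresponds to an anticommuting $\gamma_5$. Diagrams with the two currents on different quark loops do not occur at this order.

The last term of Eq.~(\ref{eq:sum}) is the weight of the gluons with $z_2<\zm$ and $s_{02},s_{12}>\delta$. Up to powers of $\zm$ these gluons have $E_2\ll1$. Their distribution is then $2\,\dif\ln s_{02}\,\dif\ln s_{12}\,\dif\varphi/2\pi$, and
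\[
z_2=\big|\sqrt{z\,s_{12}}+\mathrm{e}^{\ii\varphi}\sqrt{\bar z\,s_{02}}\,\big|^2 .
\]
The average of $\ln z_2$ over $\varphi$ is $\ln\max(z s_{12},\bar z s_{02})$. Hence the region has the same logarithmic area as the rectangle $\delta<s_{12}<\zm/z$, $\delta<s_{02}<\zm/\bar z$, which gives the stated term.

That term therefore removes the cut on $z_2$ from the $N_{01}$ part of Eq.~(\ref{eq:real}). Next we add and subtract the back-to-back configuration, using
\begin{equation}
\int_{s_{02},s_{12}>\delta}\!\dif E_0\dif E_1\,\frac{2E_0^2}{s_{02}s_{12}}=2\ln^2\delta+3\ln\delta+\frac52-\frac{\pi^2}{3}.
\end{equation}
Together with the bracket in Eq.~(\ref{eq:sum}), this leaves $3/2$. Finally we relabel $0\leftrightarrow1$ in the $E_1^2$ term, which conjugates the amplitudes (\ref{eq:color}). The result is
\begin{equation}
\rho^h=\tfrac12\big\langle T(h\vec n)\,\mathcal N(\vec n)+T(-h\vec n)\,\mathcal N^*(\vec n)\big\rangle,
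\label{eq:rho}
\end{equation}
where
\begin{align}
\mathcal N(\vec n)={}&\Big(1+\frac{3\alpha_sC_F}{4\pi}\Big)N(\vec n,-\vec n)
+\frac{\alpha_s}{\pi}\int\frac{\dif E_0\,\dif E_1\,E_0^2}{(1-E_0)(1-E_1)}\nonumber\\
&\times\Big\langle C_F\big[N_{01}-N(\vec n,-\vec n)\big]
+\frac{N_c}{2}\,\theta(z_2-\zm)\,(S_{01}-S_{02}S_{21})\Big\rangle_{\vec n_0=\vec n}.
\label{eq:N}
\end{align}
The last average is over rotations about $\vec n$.

The integral converges whenever $U$ is a Lipschitz function of $\vec n$. The first difference is bounded by a multiple of $|\vec n_0+\vec n_1|=2(s_{02}s_{12}/E_0E_1)^{1/2}$. The second is bounded by a multiple of the smaller of $|\vec n_2-\vec n_0|$ and $|\vec n_2-\vec n_1|$, and the cut keeps $E_2>\zm$. For small $z_2$, Eq.~(\ref{eq:psi3}) gives the dipole kernel $|x_{01}|^2/|x_{20}x_{21}|^2$. The dependence on $\zm$ thus cancels against the evolution \cite{BK} of the LO term.

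\section{Results for electroweak DVCS}

Chirality is conserved along a massless quark line, so the $Z^0$ wave function differs from that of the photon only in its coupling. In Eq.~(\ref{eq:master}) we replace $\sum_fe_f^2$ by $C_V-hC_A$, where
\begin{equation}
C_V=\sum_f\frac{e_f\,(T_3^f-2e_f\sin^2\theta_W)}{\sin2\theta_W},\qquad
C_A=\sum_f\frac{e_f\,T_3^f}{\sin2\theta_W}.
\end{equation}
We split $\mathcal N=\mathcal P-\ii\mathcal O$ into its Pomeron and Odderon parts, and define
\begin{equation}
\vec V(b,X)=\langle\vec n\,\mathcal O(\vec n)\rangle,\qquad
\mathcal I_j\{f\}=\frac{2N_c\aem}{\pi}\int\!\dif^2b\;\mathrm{e}^{-\ii\vec\Delta\cdot\vec b}\!\int_0^\infty\!\dif X\,QK_j(QX)\,f .
\end{equation}
Equations (\ref{eq:T}), (\ref{eq:master}) and (\ref{eq:rho}) then give all the NLO amplitudes. For $\lambda=\pm$,
\begin{align}
\mathcal A_{\lambda\lambda}&=\ii\,C_V\,\mathcal I_1\big\{\langle\tfrac12(1+n_3^2)\,\mathcal P\rangle\big\}-\lambda\,C_A\,\mathcal I_1\{V_3\},\nonumber\\
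\mathcal A_{0\lambda}&=C_V\,\mathcal I_0\big\{\langle(\vec\varepsilon_\lambda^*\!\cdot\!\vec n)\,n_3\,\mathcal P\rangle\big\}+\ii\lambda\,C_A\,\mathcal I_0\{\vec\varepsilon_\lambda^*\!\cdot\!\vec V\},\label{eq:amps}\\
\mathcal A_{-\lambda,\lambda}&=-\ii\,C_V\,\mathcal I_1\big\{\langle(\vec\varepsilon_\lambda^*\!\cdot\!\vec n)^2\,\mathcal P\rangle\big\}.\nonumber
\end{align}
The whole axial contribution is contained in the vector $\vec V$. It never changes the helicity by two units.

\medskip\noindent\textit{The Odderon vertex in closed form.}
Let $O_{ij}=\mathrm{Im}\,S_{ij}=-O_{ji}$. For three-gluon exchange, $\mathrm{Im}(S_{02}S_{21}-S_{01})$ reduces to $\Omega=O_{02}+O_{21}-O_{01}$. We use the composite operator of Ref.~\cite{BC} in the form
\begin{equation}
O^{a}_{01}=O_{01}+\frac{\alpha_sN_c}{2\pi^2}\int\!\dif^2x_2\,\frac{|x_{01}|^2}{|x_{20}x_{21}|^2}\;\Omega\;
\ln\frac{a\,|x_{01}|}{\zm|x_{20}x_{21}|}.
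\label{eq:comp}
\end{equation}
It is independent of $\zm$ to this order, and the length $a$ sets its rapidity scale. Being antisymmetric, it is a superposition of the conformal partial waves \cite{Lipatov,KSW}
\begin{equation}
\mathcal E^{\ell,\nu}=\Big(\frac{w}{|w|}\Big)^{\ell}|w|^{1+2\ii\nu},\qquad w=\frac{x_{01}}{(x_0-x_c)(x_1-x_c)},
\end{equation}
with odd $\ell$, real $\nu$ and arbitrary center $x_c$. Let $\vec V^{(0)}=\langle\vec n\,O^a(\vec n,-\vec n)\rangle$ be the LO expression.

We shall show that the waves with $|\ell|\geq3$ contribute neither at LO nor at NLO. For $\ell=\pm1$ and every $x_c$, we shall show that $\vec V=H\,\vec V^{(0)}$, with
\begin{equation}
\boxed{\;
H=1+\frac{\alpha_sC_F}{2\pi}\left[\Sigma-\chi^2-3\chi-\frac{2\nu^2}{1+\nu^2}\right]
+\frac{\alpha_sN_c}{2\pi}\left[\chi\ln\frac{X^2}{a^2}+\chi^2-2\Sigma+\frac{\nu^2}{1+\nu^2}\right]\;}
\label{eq:H}
\end{equation}
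and
\begin{equation}
\chi(\nu)=2\psi(1)-\psi(1+\ii\nu)-\psi(1-\ii\nu),\qquad
\Sigma(\nu)=\frac1{\nu^2}-\frac{\pi^2}{\sinh^2\pi\nu}-\frac{\pi^2}{3}.
\end{equation}
Here $\psi$ is the digamma function, and $\omega=\alpha_sN_c\chi/\pi$ is the eigenvalue of the Bartels--Lipatov--Vacca Odderon \cite{BLV,KSW}. In the derivation we write $\kappa=\ii\nu$ and
\begin{equation}
\xi_{ij}=\frac{1-\vec n_i\cdot\vec n_j}{2}=\frac{s_{ij}}{E_iE_j},\qquad
\tau_{ij}=\frac1{\xi_{ij}}-1=\frac{s_{ik}s_{jk}}{s_{ij}}.
\end{equation}

\medskip\noindent\textit{Step 1: an invariant cut.}
One has $\tau_{01}=z_2^2|x_{20}x_{21}|^2/(|x_{01}|^2X^2)$. For $a\ll X$, the cuts $z_2>\zm$ and $\tau_{01}>a^2/X^2$ differ only for slow gluons, which are emitted with the dipole kernel. The difference is the integral in Eq.~(\ref{eq:comp}). Expressing Eq.~(\ref{eq:N}) through $O^a$ thus replaces the first cut by the second, which is rotation invariant.

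We drop the superscript $a$ and set $\vec W=(E_0^2\vec n_0-E_1^2\vec n_1)/(s_{02}s_{12})$. Then
\begin{align}
\vec V=\Big(1+\frac{3\alpha_sC_F}{4\pi}\Big)\vec V^{(0)}
+\frac{\alpha_s}{2\pi}\int\!\dif E_0\dif E_1\Big\{&C_F\Big[\langle\vec WO_{01}\rangle-\frac{E_0^2+E_1^2}{s_{02}s_{12}}\vec V^{(0)}\Big]\nonumber\\
&+\frac{N_c}{2}\,\theta\Big(\tau_{01}-\frac{a^2}{X^2}\Big)\langle\vec W\Omega\rangle\Big\}.
\label{eq:V}
\end{align}
Powers of $a/X$ are to be dropped, like those of $\zm$. The resulting expression is independent of $a$ to this order, so it can then be used with $a\sim1/Q$.

\medskip\noindent\textit{Step 2: the orientation average.}
A rotation of the $\vec n_i$ is a M\"obius map of the $x_i$. It moves the center of $\mathcal E^{\ell,\nu}$ and multiplies it by a constant. At fixed $(b,X)$ we may therefore take $x_c=\infty$. The wave then has angular momentum $\ell$ about the third axis, so its average with a vector vanishes unless $\ell=\pm1$. These two cases are related by a reflection.

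For $\ell=1$ we have $O_{ij}\propto u_{ij}|u_{ij}|^{2\kappa}$, and only the component $n^*\equiv n_1-\ii n_2$ has a nonzero average with it. Let $A_i=(1+n_{i3})/2$, so that $|u_{ij}|^2=\xi/(A_iA_j)$ with $\xi=\xi_{ij}$. At fixed $\xi$, after using reflection symmetry,
\begin{equation}
\Phi(\xi)\equiv\big\langle(n_i^*-n_j^*)\,u_{ij}|u_{ij}|^{2\kappa}\big\rangle
=\xi^\kappa\left\langle\frac{\xi(A_i+A_j)-(A_i-A_j)^2}{(A_iA_j)^{1+\kappa}}\right\rangle .
\end{equation}
We may hold $\vec n_i,\vec n_j$ fixed and average over the axis. Write $A_i=\frac12(1,\vec n_i)\cdot k$, where $k$ is null and $p\cdot k=1$. Inserting powers of $p\cdot k$ makes the integrand homogeneous of degree $-2$ in $k$, and the average is then Lorentz invariant.

In the rest frame of $(1,\vec n_i)+(1,\vec n_j)$ one has $A_{i,j}=\frac12\sqrt\xi\,(1\pm\cos\vartheta)$ and $p\cdot k=(1-\beta\sin\vartheta\cos\varphi)/\sqrt\xi$, with $\beta^2=1-\xi$. Hence
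\begin{equation}
\Phi=4^{1+\kappa}\xi^{1-\kappa}\left\langle\frac{\sin\vartheta-\beta\cos\varphi}{\sin^{1+2\kappa}\!\vartheta}\,
(1-\beta\sin\vartheta\cos\varphi)^{2\kappa-2}\right\rangle .
\end{equation}
We expand in $\beta$, using $\langle\cos^{2j}\varphi\rangle=(\frac12)_j/j!$ and $\langle\sin^{2x}\vartheta\rangle=\Gamma(1+x)\Gamma(\frac32)/\Gamma(\frac32+x)$. Relative to the constant term, the coefficient of $\beta^{2j}$ is
\[
\frac{(1-\kappa)_j^2}{j!^2}\Big(1-\frac{j}{j-\kappa}\Big)=\frac{(1-\kappa)_j(-\kappa)_j}{j!^2}.
\]
Pfaff's transformation now gives $\Phi(\xi)/\Phi(1)=\xi F(\tau)$, where
\begin{equation}
F(\tau)={}_2F_1(\kappa,-\kappa;1;-\tau).
\end{equation}
The three directions are coplanar, and $\langle(\vec n_i+\vec n_j)O_{ij}\rangle=0$ by antisymmetry. Projecting $\vec n_k$ on $\vec n_i-\vec n_j$, we obtain, for any of the three partons $k$,
\begin{equation}
\langle\vec n_k\,O_{ij}\rangle=(\xi_{kj}-\xi_{ki})\,F(\tau_{ij})\,\vec V^{(0)}.
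\label{eq:avg}
\end{equation}

\medskip\noindent\textit{Step 3: phase space.}
Equation (\ref{eq:avg}) and the identity $\xi_{12}-\xi_{01}=\xi_{02}(s_{12}-s_{01})/E_1$ give
\begin{equation}
\langle\vec WO_{01}\rangle=\frac{E_0^2+E_1^2}{s_{02}s_{12}}\,\xi_{01}F(\tau_{01})\vec V^{(0)},\qquad
\langle\vec WO_{02}\rangle=\frac{1-2s_{12}+s_{01}^2}{s_{02}s_{12}}\,\xi_{02}F(\tau_{02})\vec V^{(0)}.
\end{equation}
After integration, $O_{21}$ contributes the same amount as $O_{02}$. If $F$ is replaced by 1 in Eq.~(\ref{eq:avg}), the three terms of $\Omega$ cancel at each point of phase space. In $\langle\vec W\Omega\rangle$ we may therefore replace every $F$ by $F-1$.

At fixed $\tau_{ij}=\tau$, let one of the other two invariants be $\zeta\in(0,1)$. The remaining one is $\tau(1-\zeta)/(\tau+\zeta)$, and
\[
s_{ij}=\frac{\zeta(1-\zeta)}{\tau+\zeta},\qquad
\dif E_0\dif E_1=\frac{\zeta(1-\zeta)}{(\tau+\zeta)^2}\,\dif\zeta\,\dif\tau .
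\]
We take $\zeta=s_{12}$ for the pair $01$ and $\zeta=s_{01}$ for the pair $02$. The cut matters only for the second pair, where it becomes $1-\zeta>\zeta_a=a(1+\tau)/(X\sqrt\tau)$. With $L=\ln(1+1/\tau)$, the two weights are
\begin{align}
G_1&=\frac{2}{\tau(1+\tau)}\int_0^1\!\dif\zeta\,\frac{(1-\zeta)^2}{\tau+\zeta}
=2\Big(L-\frac1{1+\tau}\Big)+\frac{2L}{\tau}-\frac{3}{\tau(1+\tau)},\\
G_2&=\frac{1}{\tau(1+\tau)}\int_0^{1-\zeta_a}\!\!\dif\zeta\,\Big(\frac{1+\zeta^2}{1-\zeta}-\frac{2\tau}{\tau+\zeta}\Big)
=\frac{\ln\frac{X^2}{a^2}-\frac32-\ln(1+\tau)}{\tau(1+\tau)}-\frac L\tau-\frac{L}{1+\tau}.
\end{align}
An elementary integration gives
\begin{equation}
\int_0^\infty\!\dif\tau\,\tau\,G_1=2\int_0^\infty\!\dif\tau\Big[(1+\tau)L-1-\frac1{2(1+\tau)}\Big]=\frac32 .
\label{eq:anom}
\end{equation}
Define $J[f]=\int_0^\infty\dif\tau\,f(\tau)\,[F(\tau)-1]$. The $C_F$ integral in Eq.~(\ref{eq:V}) is $\int\dif\tau\,G_1(F-1-\tau)=J[G_1]-\frac32$. Its constant cancels the term $3\alpha_sC_F/4\pi$, so that
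\begin{equation}
H=1+\frac{\alpha_sC_F}{2\pi}\,J[G_1]+\frac{\alpha_sN_c}{2\pi}\,J\big[G_2-\tfrac12G_1\big].
\label{eq:HJ}
\end{equation}

\medskip\noindent\textit{Step 4: the remaining integrals.}
We use two standard transforms \cite{GR}:
\begin{align}
&\int_0^\infty\!\frac{\dif\tau\,F(\tau)}{(1+\tau)^{1+x}}=\mathcal M(x)\equiv\frac{\Gamma(x+\kappa)\Gamma(x-\kappa)}{\Gamma(x)\Gamma(x+1)},&&\mathrm{Re}\,x>0,\label{eq:M}\\
&J[\tau^{-1-x}]=\frac{\Gamma(-x)\Gamma(x+\kappa)\Gamma(x-\kappa)}{\Gamma(1+x)\Gamma(\kappa)\Gamma(-\kappa)},&&0<\mathrm{Re}\,x<1.\label{eq:Mellin}
\end{align}
Let $R_j=j\mathcal M(j)$. Then $R_1\equiv R=\pi\kappa/\sin\pi\kappa$, $R_\infty=1$ and $\Sigma=(R^2-1)/\kappa^2-\pi^2/3$. The recurrence of the Gamma function gives
\[
R_j-R_{j+1}=\frac{\kappa^2R_j}{j^2},\qquad
\frac{R_j}{j}-\frac{R_{j+1}}{j+1}=\frac{\kappa^2R_j}{j^2}+\frac{(1-\kappa^2)R_j}{j(j+1)}.
\]
After expanding $L=\sum_{j\geq1}(1+\tau)^{-j}/j$, two of the integrals telescope:
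\begin{equation}
J\Big[\frac{L}{1+\tau}\Big]=\sum_{j\geq1}\frac{R_j-1}{j^2}=\frac{R-1}{\kappa^2}-\frac{\pi^2}{6},\qquad
J\Big[L-\frac1{1+\tau}\Big]=\sum_{j\geq1}\frac{R_j-1}{j(j+1)}=\frac{\kappa^2}{1-\kappa^2}.
\end{equation}

Next, Barnes' first lemma gives
\begin{equation}
\frac1{2\pi\ii}\int\!\dif x\;\Gamma(x+\kappa)\Gamma(x-\kappa)\Gamma(1-x)\Gamma(-x)=-\frac{R^2}{\kappa^2},
\end{equation}
where the contour runs upwards between the left and right series of poles. The integrand equals $-\pi^2\mathcal M(x)/\sin^2\pi x$, and $\mathcal M\sim1/x$ at large $x$. Closing the contour to the right therefore gives $\sum_{j\geq0}\mathcal M'(j)=-R^2/\kappa^2$. Since $\mathcal M'(0)=-R/\kappa^2$,
\begin{equation}
J\Big[\frac{\ln(1+\tau)}{\tau(1+\tau)}\Big]=-\sum_{j\geq1}\Big(\mathcal M'(j)+\frac1{j^2}\Big)=\frac{R^2-R}{\kappa^2}-\frac{\pi^2}{6}.
\end{equation}

Finally, $J[\tau^{-1-x}-(1+\tau)^{-1-x}]$ is analytic at $x=0$. Its value and first derivative there follow from Eqs.~(\ref{eq:M}) and (\ref{eq:Mellin}):
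\begin{equation}
J\Big[\frac1{\tau(1+\tau)}\Big]=\chi,\qquad
J\Big[\frac L\tau-\frac{\ln(1+\tau)}{\tau(1+\tau)}\Big]=-\frac{\chi^2}{2}-\frac{(R-1)^2}{2\kappa^2}.
\end{equation}
Thus $J[L/\tau]=(\Sigma-\chi^2)/2$. Collecting the terms,
\begin{equation}
J[G_1]=\Sigma-\chi^2-3\chi+\frac{2\kappa^2}{1-\kappa^2},\qquad
J[G_2]=\chi\Big(\ln\frac{X^2}{a^2}-\frac32\Big)+\frac{\chi^2-3\Sigma}{2}.
\end{equation}
Substitution in Eq.~(\ref{eq:HJ}) proves Eq.~(\ref{eq:H}).

\medskip\noindent\textit{Checks and high energy limit.}
The treatment of $\gamma_5$ and the finite constants can be tested by replacing the gluon field of the target with a weak Abelian field. Then $O_{01}=f(x_0)-f(x_1)$ for some eikonal phase $f$, and the $N_c$ term is absent. For every $f$, averaging one direction about the other gives $\langle\vec n_0O_{01}\rangle=\xi_{01}\vec V^{(0)}$. The NLO correction is therefore proportional to $\frac32-\int\dif\tau\,\tau G_1$, which vanishes by Eq.~(\ref{eq:anom}).

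This Abelian amplitude is the high energy limit of the $\langle VVA\rangle$ triangle. Jegerlehner and Tarasov \cite{JT} showed that the massless triangle has no order $\alpha_s$ correction at any momenta, in agreement with our result. The same cancellation is familiar from the forward--backward antisymmetric cross section in $e^+e^-$ annihilation into massless quarks \cite{JLZ}.

The $N_c$ term passes two further tests. Its dependence on $a$ cancels the evolution $a\,\partial_aO^a=\omega\,O^a$. Also, the LO vertex $\Phi(1)=4\Gamma^2(1-\kappa)/\Gamma(2-2\kappa)$ has a simple collinear pole at $\kappa=1$. The leading singularity of $H$ there is $-\alpha_sN_c/[2\pi(1-\kappa)^2]$. This is what the expected shift of the pole to $\kappa=1+\omega/2$ produces \cite{Salam}.

At fixed coupling, the evolution selects $\nu\rightarrow0$ at asymptotic energies. In this limit
\begin{equation}
H=1+\omega\ln\frac Xa+\frac{\alpha_s\nu^2}{2\pi}\Big[C_F\Big(6\zeta(3)-\frac{\pi^4}{15}-2\Big)+N_c\Big(\frac{2\pi^4}{15}+1\Big)\Big]+O(\alpha_s\nu^4),
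\end{equation}
and $\omega=O(\alpha_s\nu^2)$. The leading Odderon thus couples to the axial current with no one-loop correction.

\medskip\noindent\textit{Dependence on $t$.}
Regard $(\vec b,X)$ as a point of the half-space with metric $(\dif\vec b^2+\dif X^2)/X^2$. The direction $(\vec n_\perp,-n_3)$ is tangent to the geodesic that ends at the parton position $x$. M\"obius maps extend to isometries of this space, so the one-form $\vec Z=(\vec V^{(0)}_\perp,-V_3^{(0)})/X$ transforms covariantly.

For $x_c=\infty$ we have $\vec Z\propto X^{2\kappa}(1,\pm\ii,0)$, which obeys $X\,\nabla\times\vec Z=\pm2\nu\vec Z$. This equation is invariant under the isometries, so it holds for every $x_c$. Take its Fourier transform in $\vec b$, with $\vec\Delta\neq0$ along the first axis. The decaying solution has $Z_2\propto K_{2\ii\nu}(\Delta X)$, with $\pm2\nu Z_1=-X\partial_XZ_2$ and $\pm2\nu Z_3=\ii\Delta XZ_2$. The Fourier transform of $\vec V$ is therefore
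\begin{equation}
\tilde{\vec V}=\int_0^\infty\!\dif\nu\;H\,\big(-\ii c\,X^2\partial_X,\;\tilde c\,X,\;c\,\Delta X^2\big)\,K_{2\ii\nu}(\Delta X).
\end{equation}
The coefficients $c(\nu,\Delta)$ and $\tilde c(\nu,\Delta)$ are those of the LO vector $\vec V^{(0)}$, which is recovered for $H=1$. The NLO correction needs no additional information on the target.

The $X$ integrals are of the tabulated form \cite{GR}
\begin{align}
B_j(s)&=\int_0^\infty\!\dif X\,X^{s-1}K_j(QX)K_{2\ii\nu}(\Delta X)\nonumber\\
&=\frac{2^{s-3}}{Q^s\,\Gamma(s)}\Big(\frac\Delta Q\Big)^{2\ii\nu}\Big[\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm j}{2}\pm\ii\nu\Big)\Big]\,
{}_2F_1\Big(\frac{s+j}{2}+\ii\nu,\frac{s-j}{2}+\ii\nu;s;1-\frac{\Delta^2}{Q^2}\Big).
\end{align}
Let $\hat H$ be Eq.~(\ref{eq:H}) with $\ln X$ replaced by $\partial/\partial s$. The axial parts of the amplitudes (\ref{eq:amps}) are
\begin{align}
\mathcal A^{\rm ax}_{\lambda\lambda}&=-\lambda\,\frac{2N_c\aem C_A}{\pi}\,Q\Delta\int_0^\infty\!\dif\nu\;c\,\hat HB_1(s+1)\Big|_{s=2},\\
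\mathcal A^{\rm ax}_{0\lambda}&=\frac{\sqrt2N_c\aem C_A}{\pi}\,Q\int_0^\infty\!\dif\nu\;\hat H\Big\{\lambda c\,\big[QB_1(s+1)-sB_0(s)\big]+\tilde c\,B_0(s)\Big\}\Big|_{s=2}.
\end{align}

\medskip\noindent\textit{Neutrino cross sections.}
Let $\sigma_\lambda=\sum_{\lambda'}|\mathcal A_{\lambda\lambda'}|^2/16\pi$, averaged over the initial and summed over the final target spins. The neutrino couples to the $Z^0$ with strength $e/\sin2\theta_W$. The usual helicity fluxes, integrated over the lepton azimuth, give
\begin{equation}
\frac{\dif\sigma^{\nu,\bar\nu}}{\dif x\,\dif Q^2\,\dif t}=\mathcal F\Big[\frac12\sigma_\mp+\frac{(1-y)^2}{2}\sigma_\pm+(1-y)\sigma_0\Big],\qquad
\mathcal F=\frac{\aem\,Q^2}{\pi x\sin^2 2\theta_W\,(Q^2+M_Z^2)^2}.
\end{equation}
Here $x$ is the Bjorken variable, $y$ is the inelasticity, and the upper signs refer to neutrinos. Write the first line of Eq.~(\ref{eq:amps}) as $\mathcal A_{\lambda\lambda}=\mathcal A_V-\lambda\mathcal A_A$. By parity the double flip contributes equally to $\sigma_+$ and $\sigma_-$, so that
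\begin{equation}
\frac{\dif\sigma^{\nu}-\dif\sigma^{\bar\nu}}{\dif x\,\dif Q^2\,\dif t}=\mathcal F\,\frac{y(2-y)}{8\pi}\,\mathrm{Re}\,(\mathcal A_V\mathcal A_A^*),
\end{equation}
with the same spin average. This difference is linear in the Odderon. It is sensitive to the Regge phases, since it would vanish if $\mathcal A_V$ were purely imaginary and $\mathcal A_A$ purely real.

For $u$, $d$ and $s$ quarks, $C_V=\frac23\cot2\theta_W$ and $\sum_fe_f^2=\frac23$. At LO and NLO, the vector part of the $Z^*p\rightarrow\gamma p$ cross section is thus $\cot^22\theta_W\simeq0.41$ times the electromagnetic one, for $\sin^2\theta_W=0.231$. We do not reproduce the enhancement by a factor $10^2$ reported in Ref.~\cite{Machado}. Quark masses do not account for it. Each flavor amplitude is simply rescaled by the ratio of couplings \cite{MW}, which is $0.34$ for up-type and $1.23$ for down-type quarks. When the flavor amplitudes have a common sign, the ratio of cross sections stays below $1.6$.

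\medskip\noindent\textit{Nuclear targets and charged currents.}
Equations (\ref{eq:N}) and (\ref{eq:amps}) involve no expansion in the target field, so they apply unchanged to coherent scattering on nuclei. The $C_F$ term of Eq.~(\ref{eq:H}) also remains valid, because it is linear in $O_{01}$. The $N_c$ term receives Pomeron--Odderon products, which are contained in $\mathrm{Im}(S_{02}S_{21})$. The charged current process has no contribution of this kind. Wilson lines conserve flavor, so a $u\bar d$ state cannot turn into a photon by eikonal scattering.

\section{Summary}

We have obtained the NLO amplitudes of high energy weak neutral DVCS, including the axial current, for all helicities and arbitrary $t/Q^2$. For three-gluon exchange, the axial correction is the multiplier (\ref{eq:H}) on partial waves of conformal spin one. The correction vanishes for the leading Odderon, and the calculation reproduces the non-renormalization of the anomalous triangle.

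The results hold for massless quarks at eikonal accuracy. They omit photon exchange with the target. They also omit quark exchange, which is suppressed by a power of the energy but may dominate the axial amplitude at present neutrino beam energies. As at LO, dipoles of hadronic size in the real photon are outside perturbative control. We have made no numerical prediction, which would require a model for the Odderon matrix element of the target.

\end{document}
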